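\documentclass[a4paper]{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,array}
\usepackage{titlesec}
\usepackage{hyperref}
\titleformat{\subsection}[runin]{\normalfont}{\thesubsection}{0pt}{}[.]
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Rp}{\mathbb{R}_{\T}^{>0}}
\newcommand{\sub}{\mathsf{Sub}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Idl}{\mathrm{Idl}}

\newcommand{\block}[1]{\par\subsection{} #1\par\bigskip}
\newcommand{\blockn}[1]{\par #1\par\bigskip}
\newcommand{\statement}[2]{\par\medskip\textbf{#1 : }{\itshape #2}\par\medskip}
\newcommand{\Th}[1]{\statement{Theorem}{#1}}
\newcommand{\Prop}[1]{\statement{Proposition}{#1}}
\newcommand{\Lem}[1]{\statement{Lemma}{#1}}
\newcommand{\Def}[1]{\statement{Definition}{#1}}
\newcommand{\Dem}[1]{\par\smallskip\textbf{Proof : }\par #1 $\square$\par\medskip}

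\begin{document}
\pagestyle{plain}
\title{A short construction of the modular bundle\\ of a boolean topos}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of S.~Henry: the invariant measures on the
slices of a boolean topos are classified by an object $\chi$, which is
inhabited exactly when the topos is integrable and locally separated, and which
is then a principal $\mathbb{R}^{>0}$-bundle. We extract the finite objects of
a separated boolean topos directly from the compactness of its diagonal, and we
show that an invariant measure is the extension by zero of its restriction to
separating objects. The result then follows from the Radon--Nikodym theorem.
\end{abstract}

\tableofcontents

\section{Introduction}

\blockn{Two well supported locally finite measures on a boolean locale differ
by a unique positive function, so the sheaf of such measures is a principal
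$\mathbb{R}^{>0}$-bundle as soon as it is inhabited. In \cite{measure}, Henry
extended this picture to boolean Grothendieck toposes. He defined invariant
measures on a topos $\T$, showed that those on the slices of $\T$ are
classified by an object $\chi$, and proved that $\chi$ is inhabited if and only
if $\T$ is integrable and locally separated, in which case it is a principal
bundle \cite[4.6 and 6.3]{measure}. This \emph{modular bundle} is the geometric
counterpart of the modular time evolution of a von Neumann algebra.}

\blockn{The purpose of this paper is to give a simpler proof of this theorem,
including the existence of $\chi$ (theorem \ref{main}). We keep the definitions
of \cite{measure} and use none of its results. The original proof has two
substantial parts, and we shorten both.}

\blockn{The first part says that a boolean topos is separated if and only if it
is generated by finite objects. In \cite{measure} the finite objects come from
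the representation theorem of Moerdijk and Vermeulen for pointed hyperconnected
separated toposes \cite[II.3.1]{proper}. One has to change the base to obtain a
point, descend the conclusion, and run the whole argument inside the localic
reflection. We use only the definition of separation. A compact group acts on a
set with finite orbits, and the same one-line argument can be carried out in
$\T\times\T$. The subobjects it produces are unions of rectangles, and the
restriction of these rectangles to the diagonal gives the required finite
objects.}

\blockn{The second part is the representability of the functor of invariant
measures, which in \cite{measure} rests on a general extension and descent
theorem. We observe that the support of an invariant measure does not depend on
the measure: on each object it is the largest separating subobject. It is
therefore enough to work with separating objects, and on these the sheaf
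condition comes for free, because the Radon--Nikodym theorem identifies
measures locally with positive functions. The table below compares the two
proofs.}

\renewcommand{\arraystretch}{1.4}
\blockn{
\begin{center}
\begin{tabular}{|>{\raggedright\arraybackslash}m{2.5cm}|>{\raggedright\arraybackslash}m{4.5cm}|>{\raggedright\arraybackslash}m{3.6cm}|}
\hline
Step & In \cite{measure} & Here\\
\hline
Separated implies finite generators & Boolean base change, compact localic
groups, descent of atomicity, localic reflection (5.3, 5.4) & One use of the
compactness of the diagonal (\ref{sepfin})\\
\hline
The converse & Constructive Tychonoff theorem (5.5, 5.6) & A presentation with
finite joins (\ref{finsep})\\
\hline
Existence of $\chi$ & Measures of quotients, extension from a covering class,
descent (4.3--4.6) & Extension by zero (\ref{zero}) and Radon--Nikodym\\
\hline
\end{tabular}
\end{center}}
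\renewcommand{\arraystretch}{1.0}

\blockn{Several ingredients come from earlier work. The use of the locale of
isomorphisms between two points in \ref{finsep} is due to Henry
\cite[5.5, 5.6]{measure}; we only change the reason for its compactness. Lemma
\ref{stable} is essentially \cite[5.7, 5.8]{measure}, one implication of lemma
\ref{support} and its formula correspond to \cite[6.1, 6.2]{measure}, and the
principal bundle structure comes from the Radon--Nikodym theorem there as well.
For atomic toposes, Henry had already defined a modular bundle as a sheaf on a
generating category of atoms \cite{atomic}. Counting along fibres is the
construction of Feldman and Moore \cite{FM}, and invariant measures are close
in spirit to the transverse measures of Connes \cite{connes}. The relation
between separation and finite objects was later extended to non-boolean toposes
in \cite{finite}, again through compact localic groups and descent; see also
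\cite[3.16]{BI} for connected toposes. We do not revisit the application of
$\chi$ to von Neumann algebras given in \cite[section 7]{measure}.}

\section{Preliminaries and notations}

\block{Throughout, $\T$ is a boolean Grothendieck topos, $1$ is its terminal
object and $\Rp$ is its object of positive Dedekind reals. We write $\sub(X)$
for the complete boolean algebra of subobjects of $X$. The axiom of choice is
used externally, but never in the internal logic.

An object is \emph{finite} if, internally, it is in bijection with some
$\{1,\dots,n\}$. Since $\T$ is boolean, subobjects and quotients of finite
objects are finite. In particular $\T$ is generated by finite objects if and
only if every object is a union of finite subobjects.

Given $f:Y\to X$ and $S\subset Y$, we write $S_x=S\cap f^{-1}(x)$ and
$|S_x|\in\mathbb{N}\cup\{\infty\}$ for its internal cardinal. We say that $S$
is \emph{finite over} $X$ if internally every $S_x$ is finite. For
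$1\leqslant n\leqslant\infty$, the map $f$ is \emph{$n$-to-$1$} if internally
$|Y_x|=n$ for all $x$.}

\block{A \emph{measure} on $X$ is a map $m:\sub(X)\to[0,\infty]$ which vanishes
on $0$, is additive on disjoint subobjects and preserves directed suprema. It
is \emph{locally finite} if $X$ is a union of subobjects of finite measure, and
\emph{well supported} if $m(S)>0$ whenever $S\neq0$. We put
\[ W(X)=\{\text{well supported locally finite measures on }X\}. \]
The union of all the null subobjects of a measure is null. Its complement, the
\emph{support}, is the largest subobject on which the measure is well
supported.

A map $h:X\to[0,\infty]$ in $\T$ is the supremum of an increasing sequence of
simple functions, and $\int_X h\,dm$ is defined as usual, with
$0\cdot\infty=0$. The integral is additive and satisfies the monotone
convergence theorem. The group $\Hom(X,\Rp)$ acts on $W(X)$ by
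$(r\cdot m)(S)=\int_S r\,dm$.}

\block{\label{RN}We use the Radon--Nikodym theorem in the following form:
\emph{if $m,m'\in W(X)$, there is a unique $r:X\to\Rp$ such that
$m'=r\cdot m$.} Maps from $X$ to the reals of $\T$ are the same as measurable
functions on the algebra $\sub(X)$. After partitioning $X$ into pieces on which
$m$ and $m'$ are finite, this is the classical theorem for measure algebras
\cite[\S365]{fremlin}.}

\block{\label{integrable}Following \cite[3.5]{measure}, $\T$ is
\emph{integrable} if each non-zero object carries a non-zero finite measure.

\Lem{If $\T$ is integrable, then $W(X)\neq\emptyset$ for every $X$. Conversely,
if the objects $Y$ with $W(Y)\neq\emptyset$ generate $\T$, then $\T$ is
integrable.}

\Dem{Take a maximal family of disjoint non-zero subobjects $X_i\subset X$
carrying well supported finite measures $m_i$. They cover $X$, since otherwise
we could add to the family the support of a non-zero finite measure on the
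complement. So $S\mapsto\sum_i m_i(S\cap X_i)$ belongs to $W(X)$.

Conversely, if $X\neq0$, take $f:Y\to X$ with $Y\neq0$ and $m\in W(Y)$, and
take $S\subset Y$ with $0<m(S)<\infty$. Then $A\mapsto m(S\cap f^{-1}A)$ is a
non-zero finite measure on $X$.}}

\block{\label{comparison}We also use the comparison lemma
(\cite[III.4.1]{SGA4}, \cite[C2.2]{elephant}). Let $\Scal$ be a full
subcategory of $\T$ which contains a generating set, and contains every object
that has a map to an object of $\Scal$. \emph{A presheaf of sets on $\Scal$
which satisfies the sheaf condition for jointly epimorphic families is the
restriction of $\Hom(-,\chi)$ for some object $\chi$ of $\T$. Moreover, for
every $Z$ in $\T$,}
\[ \Hom(Z,\chi)=\varprojlim_{X\to Z,\ X\in\Scal}\Hom(X,\chi). \]}

\section{Separated toposes and finite objects}

\blockn{In this section we characterize separation by finiteness. The topos
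$\T\times\T$ need not be boolean, so the arguments that take place in it are
intuitionistic.}

\block{\label{frames}A geometric morphism $g:\F\to\E$ determines a frame
$g_*\Omega$ in $\E$, the frame of the localic reflection of $\F$ over $\E$. By
adjunction, maps $Z\to g_*\Omega$ are subobjects of $g^*Z$, and finite meets
and joins correspond to those of subobjects. If $u:Z\times I\to g_*\Omega$
corresponds to $S\subset g^*Z\times g^*I$, then $z\mapsto\bigvee_{i\in I}u(z,i)$
corresponds to the image of $S$ in $g^*Z$, because the two have the same upper
bounds. The following notions come from \cite{proper} and
\cite[5.1, 5.7]{measure}.

\Def{The morphism $g$ is \emph{proper} if $g_*\Omega$ is compact in the
internal logic of $\E$: whenever $\bigvee_{i\in I}u_i=\top$, there are $n$ and
$i_1,\dots,i_n\in I$ with $u_{i_1}\vee\dots\vee u_{i_n}=\top$.

The topos $\T$ is \emph{separated} if its diagonal $\Delta:\T\to\T\times\T$ is
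proper. An object $X$ is \emph{separating} if $\T_{/X}$ is separated, and $\T$
is \emph{locally separated} if its separating objects generate it.}}

\block{\label{sep}The following statement is \cite[5.2]{measure}. Its two
implications are proved in \ref{sepfin} and \ref{finsep}.

\Th{A boolean topos is separated if and only if each of its objects is a union
of finite subobjects.}

We write $\pi_1,\pi_2$ for the projections of $\T\times\T$ and
$A\boxtimes B=\pi_1^*A\times\pi_2^*B$, so that $\Delta^*(A\boxtimes B)=A\times B$.

\emph{Every subobject of $X\boxtimes Y$ is a union of rectangles
$A\boxtimes B$ with $A\subset X$ and $B\subset Y$.} Indeed, the slice of
$\T\times\T$ over $X\boxtimes Y$ is $\T_{/X}\times\T_{/Y}$. This topos is
defined by a product of sites, so it is generated by the objects
$A\boxtimes B$ with $A\to X$ and $B\to Y$. The image of such an object in
$X\boxtimes Y$ is the rectangle formed by the images of $A$ and $B$.}

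\block{\label{sepfin}\Prop{If $\T$ is separated, every object $X$ is a union of
finite subobjects.}

\Dem{Let $u:X\boxtimes X\to\Delta_*\Omega$ correspond to the diagonal of
$X\times X$. One can think of $u(x,y)$ as the open set of those isomorphisms
from $\pi_1$ to $\pi_2$ which send $x$ to $y$. The diagonal projects onto $X$,
so by \ref{frames} we have $\bigvee_y u(x,y)=\top$ for all $x\in\pi_1^*X$. By
compactness, the objects
\[ R_n=\{(x,y_1,\dots,y_n)\mid u(x,y_1)\vee\dots\vee u(x,y_n)=\top\}
\subset X\boxtimes X^n \qquad(n\geqslant0)\]
together cover $\pi_1^*X$. Write each $R_n$ as a union of rectangles
$A\boxtimes B$ and apply $\Delta^*$. We find that $X$ is the union of the
images $S$ of the corresponding projections $A\times B\to X$.

By the definition of $u$, the inclusion $A\boxtimes B\subset R_n$ means that in
$\T$
\[ \forall x\in A,\ \ \forall (y_1,\dots,y_n)\in B,\quad x\in\{y_1,\dots,y_n\}. \]
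Internally in $\T$, either $B$ is empty, and then so is $S$, or $B$ has an
element $(y_1,\dots,y_n)$, and then $S\subset\{y_1,\dots,y_n\}$. In both cases
$S$ is finite.}}

\block{\label{finsep}For the converse we recall a standard fact, valid in the
internal logic of any topos $\E$. The ideals of a bounded distributive lattice
$D$ form a frame $\Idl(D)$, and frame homomorphisms out of $\Idl(D)$ correspond
to bounded lattice homomorphisms out of $D$ \cite[II.2.11]{stone}. This frame
is compact: if a join of ideals contains $\top$, then $\top$ is a finite join
of elements of these ideals.

\Prop{If $\T$ is generated by finite objects, it is separated.}

\Dem{Let $\Ccal$ be a small full generating subcategory of finite objects and
let $\E=\T\times\T$. For $c\in\Ccal$, the objects $\pi_1^*c$ and $\pi_2^*c$ are
finite, with decidable equality. In $\E$, let $D$ be the bounded distributive
lattice with generators $[x,y]$, for $c\in\Ccal$, $x\in\pi_1^*c$ and
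$y\in\pi_2^*c$, and with relations
\begin{align*}
&\textstyle\bigvee_{y\in\pi_2^*c}[x,y]=\top, &&
  [x,y]\wedge[x,y']=\bot\quad(y\neq y'),\\
&\textstyle\bigvee_{x\in\pi_1^*c}[x,y]=\top, &&
  [x,y]\wedge[x',y]=\bot\quad(x\neq x'),\\
&[x,y]\leqslant[fx,fy] && (f:c\to c'\text{ in }\Ccal).
\end{align*}
These are lattice relations, because all the joins in them are finite.

Let $g=(p,q):\F\to\E$ be a geometric morphism. An $\E$-morphism from $\F$ to
the topos of internal sheaves on $\Idl(D)$ is a frame homomorphism
$\Idl(D)\to g_*\Omega$, that is, a lattice homomorphism $D\to g_*\Omega$. By
\ref{frames} this is a family of subobjects of $p^*c\times q^*c$ which are the
graphs of bijections $p^*c\simeq q^*c$, natural in $c$. Since $\Ccal$ is dense
and $p^*,q^*$ preserve colimits, such a family is the same as an isomorphism
$p\simeq q$, that is, a factorization of $g$ through $\Delta$.

Hence $\Delta:\T\to\E$ is the topos of internal sheaves on $\Idl(D)$, and
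$\Delta_*\Omega\simeq\Idl(D)$ is compact.}}

\block{\label{stable}Applied to $\T_{/X}$, theorem \ref{sep} says that
\emph{$X$ is separating if and only if, for every map $Y\to X$, the object $Y$
is a union of subobjects finite over $X$.} From now on we use only this
description.

\Lem{\begin{enumerate}
\item[(i)] If $X$ is separating and there is a map $Y\to X$, then $Y$ is
separating.
\item[(ii)] Every object $X$ has a largest separating subobject $X^s$, and
$S^s=S\cap X^s$ for $S\subset X$.
\item[(iii)] If $Y\to X$ is an epimorphism with finite fibres and $Y$ is
separating, then $X$ is separating.
\end{enumerate}}

\Dem{(i) Given $Z\to Y$, a subobject of $Z$ which is finite over $X$ is finite
over $Y$.

(ii) An object finite over a subobject of $X$ is finite over $X$, since its
other fibres are empty. So a union of separating subobjects is separating. The
formula for $S^s$ follows from (i).

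(iii) Given $Z\to X$, the object $Z\times_XY$ is a union of subobjects finite
over $Y$, hence finite over $X$. Their images in $Z$ are finite over $X$ and
cover $Z$.}}

\section{Invariant measures and extension by zero}

\block{\label{IM}We recall the definition from \cite[4.1]{measure}.

\Def{An \emph{invariant measure} on $\T$ assigns a number
$\mu(X)\in[0,\infty]$ to each object $X$, subject to three conditions.
\begin{enumerate}
\item[(IM1)] The restriction $\mu_X$ of $\mu$ to $\sub(X)$ is a locally finite
measure, for every $X$.
\item[(IM2)] The objects $X$ for which $\mu_X$ is well supported generate $\T$.
\item[(IM3)] If $Y\to X$ is $n$-to-$1$, with $1\leqslant n\leqslant\infty$, and
$\mu(Y)<\infty$, then $\mu(X)=\mu(Y)/n$. For $n=\infty$ this reads $\mu(X)=0$.
\end{enumerate}}

Let $M(Z)$ be the set of invariant measures on $\T_{/Z}$. A map $Z'\to Z$
induces $M(Z)\to M(Z')$, by viewing objects over $Z'$ as objects over $Z$. A
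function $r:Z\to\Rp$ acts on $M(Z)$ by
\[ (r\cdot\mu)(p:Y\to Z)=\int_Y r\circ p\;d\mu. \]
We will see in \ref{slices} that both operations do give invariant measures.}

\block{\label{counting}For a map $f:Y\to X$ and a measure $m$ on $X$, counting
along the fibres defines
\[ f^*m(S)=\int_X|S_x|\,dm=\sum_{k\geqslant1}m(\{x\mid |S_x|\geqslant k\})
\qquad(S\subset Y). \]
The first expression is additive in $S$ and the second preserves directed
unions, so $f^*m$ is a measure on $Y$. If $f$ is a monomorphism, it is the
restriction of $m$.

\Lem{The maps $f^*$ make $W$ a presheaf on the category of separating objects,
and $f^*(r\cdot m)=(r\circ f)\cdot f^*m$ for $r:X\to\Rp$.}

\Dem{Let $X$ be separating and $m\in W(X)$. Since $f^*m(S)\geqslant m(f(S))$,
the measure $f^*m$ is well supported. The object $Y$ is covered by subobjects
finite over $X$, and hence by subobjects which have fibres of bounded cardinal
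and lie over a part of $X$ of finite measure. So $f^*m$ is locally finite.

The formula
\[ \int_Y h\;d(f^*m)=\int_X\Big(\sum_{f(y)=x}h(y)\Big)dm \]
is the definition of $f^*m$ when $h$ is a characteristic function. It extends
to all $h\geqslant0$ by linearity and monotone convergence. For $g:Z\to Y$ and
$S\subset Z$, the choice $h(y)=|S_y|$ gives $g^*f^*m=(fg)^*m$. For
$S\subset Y$, the choice $h=(r\circ f)\mathbf{1}_S$ gives the last assertion.}}

\block{\label{support}The support of an invariant measure is determined by the
topos alone.

\Lem{Let $\mu$ be an invariant measure on $\T$. Then $\mu_X$ is well supported
if and only if $X$ is separating. In this case $\mu_Y=f^*\mu_X$ for every
$f:Y\to X$.}

\Dem{Consider any $f:Y\to X$ and any $S\subset Y$ with $\mu(S)<\infty$. For
$1\leqslant n\leqslant\infty$, put $X_n=\{x\mid|S_x|=n\}$ and
$S_n=S\cap f^{-1}X_n$. The $S_n$ partition $S$, and (IM3) gives
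\begin{equation}\label{strata} \mu(X_n)=\mu(S_n)/n. \end{equation}

Suppose that $\mu_X$ is well supported. Then $X_\infty=0$ by \eqref{strata}, so
$S$ is finite over $X$ and
\[ \mu(S)=\sum_{n<\infty}n\,\mu(X_n)=f^*\mu_X(S). \]
By (IM1), every subobject of $Y$ is a directed union of such $S$. Hence $X$ is
separating and $\mu_Y=f^*\mu_X$.

Conversely, let $X$ be separating and non-zero. By (IM2) there is a map
$Y\to X$ with $Y\neq0$ and $\mu_Y$ well supported. Choose a non-zero
$S\subset Y$ which has finite measure and is finite over $X$. Then $S_n\neq0$
for some finite $n$, and \eqref{strata} gives $\mu(X)\geqslant\mu(S_n)/n>0$.
This also applies to the non-zero subobjects of $X$, so $\mu_X$ is well
supported.}}

\block{\label{zero}A \emph{compatible family} is a choice of $m_X\in W(X)$ for
each separating $X$, such that $m_Y=f^*m_X$ for each map $f:Y\to X$ between
separating objects.

\Prop{A topos with an invariant measure is locally separated. If $\T$ is
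locally separated, restriction to separating objects is a bijection from
invariant measures to compatible families. Its inverse is the extension by zero
\[ \mu(X)=m_{X^s}(X^s). \]}

\Dem{Let $\mu$ be an invariant measure. By lemma \ref{support} and (IM2), $\T$
is locally separated. By the same lemma, $\mu$ restricts to a compatible family
and the support of $\mu_X$ is $X^s$. So $\mu(X)=\mu(X^s)$, and $\mu$ is
recovered by the stated formula.

Conversely, start from a compatible family and define $\mu$ by this formula.
For $S\subset X$ we have $\mu(S)=m_{X^s}(S\cap X^s)$, by \ref{stable}(ii) and
compatibility. This proves (IM1). It also shows that $\mu_X=m_X$ when $X$ is
separating, which gives (IM2).

For (IM3), let $f:Y\to X$ be $n$-to-$1$ and put $Y'=f^{-1}(X^s)$. This object
is separating by \ref{stable}(i), so compatibility gives
\[ \mu(Y)\geqslant\mu(Y')=n\,\mu(X^s)=n\,\mu(X). \]
If $n=\infty$ and $\mu(Y)<\infty$, this forces $\mu(X)=0$. If $n$ is finite,
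then $f(Y^s)$ is separating by \ref{stable}(iii). Thus $Y^s=Y'$ and
$\mu(Y)=n\,\mu(X)$.}}

\block{\label{slices}An object $X\to Z$ of $\T_{/Z}$ is separating exactly when
$X$ is separating in $\T$. So if $\T_{/Z}$ is not locally separated, then
$M(Z)$ is empty, and otherwise
\begin{equation}\label{limit}
M(Z)\simeq\varprojlim_{X\to Z,\ X\text{ separating}}W(X).
\end{equation}
Let $\mu\in M(Z)$ correspond to the family $(m_p)$, indexed by the maps
$p:X\to Z$. The restriction of $\mu$ along $Z'\to Z$ is the extension by zero
of the restricted family. Likewise $r\cdot\mu$ is the extension by zero of the
family $((r\circ p)\cdot m_p)$, which is compatible by lemma \ref{counting}.
Hence both are invariant measures, and \eqref{limit} is natural in $Z$ and
equivariant.}

\section{Main result and examples}

\block{\label{main}\Th{Let $\T$ be a boolean Grothendieck topos. The functor
$M$ of invariant measures is represented by an object $\chi$. This object is
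inhabited if and only if $\T$ is integrable and locally separated, and it is
then a principal $\Rp$-bundle.}

\Dem{Suppose first that $\T$ is integrable and locally separated. Let $X$ be
separating, and choose $m\in W(X)$ by lemma \ref{integrable}. For every
$f:Y\to X$, the Radon--Nikodym theorem gives a bijection
\[ \Hom(Y,\Rp)\longrightarrow W(Y),\qquad r\longmapsto r\cdot f^*m, \]
which is natural in $(Y,f)$ by lemma \ref{counting}. So the restriction of $W$
to $\T_{/X}$ is representable, and in particular $W$ satisfies the sheaf
condition for covers of $X$.

By \ref{comparison}, there is an object $\chi$ with $\Hom(X,\chi)\simeq W(X)$
for separating $X$. For arbitrary $Z$, the set $\Hom(Z,\chi)$ is the limit in
\eqref{limit}, so $\chi$ represents $M$. When $X$ is separating,
$\Hom(X,\chi)$ is non-empty and $\Hom(X,\Rp)$ acts simply transitively on it.
As these $X$ generate $\T$, the map $\chi\to1$ is an epimorphism and
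\[ \Rp\times\chi\longrightarrow\chi\times\chi,\qquad
(r,\alpha)\longmapsto(r\cdot\alpha,\alpha) \]
is an isomorphism. Thus $\chi$ is a principal bundle.

\medskip

Now let $\T$ be arbitrary. Call $X$ \emph{good} if it is separating and
$W(X)\neq\emptyset$, and let $U$ be the union of the images in $1$ of the good
objects. An object with a map to a good object is good, by \ref{stable}(i) and
\ref{counting}. Hence $\T_{/U}$ is generated by good objects, so it is locally
separated and, by lemma \ref{integrable}, integrable. The first part gives an
object $\chi$, with image $U$ in $1$, which represents $M$ on $\T_{/U}$.

If $M(Z)\neq\emptyset$, then $Z$ is covered by good objects, by (IM1), (IM2)
and lemma \ref{support}, so $Z$ lies over $U$. For any $Z$ not lying over $U$,
both $M(Z)$ and $\Hom(Z,\chi)$ are therefore empty, and $\chi$ represents $M$
on all of $\T$. Finally, if $\chi$ is inhabited, then $U=1$ and $\T=\T_{/U}$ is
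integrable and locally separated.}}

\block{We end with two illustrations of the construction.

\bigskip

a) Let $X$ be an inhabited separating object, let $m\in W(X)$, and let
$\lambda:X\to\chi$ classify $m$. The two projections $p_1,p_2$ of $X\times X$
give a unique positive function $\delta$ with
\[ p_2^*m=\delta\cdot p_1^*m,\qquad\text{that is,}\qquad
\lambda(y)=\delta(x,y)\cdot\lambda(x). \]
So $\chi$ is the bundle obtained by gluing $X\times\Rp$ along the
Radon--Nikodym cocycle $\delta$, and $\T$ has an invariant measure if and only
if $m$ can be chosen with $\delta=1$. This cocycle is the function that
describes the modular group of the algebra of operators on $l^2(X)$ in
\cite[7.8, 7.9]{measure}.

\bigskip

b) Let $\T$ be the topos of continuous $G$-sets for a locally profinite group
$G$ (compare \cite[6.4]{measure}). An orbit $G/K$ is separating exactly when
$K$ is compact. Thus $X^s$ consists of the points of $X$ with compact
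stabilizer, and every invariant measure vanishes on the other orbits. Take
$X=G/K$ with $K$ compact open, and $m(X)=1$. The orbit of $(K,gK)$ in
$X\times X$ has stabilizer $L=K\cap gKg^{-1}$, and counting its fibres under
the two projections gives
\[ \delta(K,gK)=\frac{[gKg^{-1}:L]}{[K:L]}. \]
Up to the choice of convention, this is the classical formula for the modular
character of $G$.}

\end{document}
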